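\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Resonant and stable realization of critical eigenvalues for scalar linear delay-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many delays a scalar linear delay-differential equation needs in order to have $n$ prescribed pairs of imaginary eigenvalues. Buono and LeBlanc proved that $n$ delays suffice when the frequencies are rationally independent, with no control of the other eigenvalues. We reach their conclusion under finitely many explicit nonresonance conditions. For arbitrary distinct frequencies, we show that $2n-1$ delays suffice and that this number is optimal. Our two main results add the requirement that the prescribed eigenvalues be simple and that all others have negative real part. The first states that this can be achieved for every choice of distinct frequencies with $2n$ delays, which is within one of the optimal number. The second states that $n$ delays and an undelayed term are enough on an open set of frequencies of full measure. The proofs use the maximum principle for the first result and an ergodic flow on the space of lattices for the second.
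\end{abstract}

\section{Introduction and Background}

Scalar delay-differential equations (DDEs) are among the simplest models of delayed feedback, and they are widely used in physiology~\cite{MG} and population dynamics~\cite{Kuang}. Although there is only one unknown, the phase space is infinite-dimensional, and an equilibrium can have many eigenvalues on the imaginary axis at once.

These critical eigenvalues determine the dimension of the centre manifold and the type of bifurcation that takes place on it~\cite{HL}. The other eigenvalues determine whether the bifurcation can be observed, since a single one in the right half-plane makes the centre manifold unstable. It is therefore of interest to know which critical spectra a given number of delays can produce, and which of them occur with the rest of the spectrum stable.

Our starting point is the main theorem of Buono and LeBlanc~\cite[Theorem 2.1]{BL}. It states that if $\omega_1,\ldots,\omega_n>0$ are rationally independent, then $\pm i\omega_1,\ldots,\pm i\omega_n$ are eigenvalues of an equation
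\begin{equation}\label{dde}
\dot x(t)=\sum_{k=1}^{m}a_kx(t-\tau_k),\qquad a_k\in\R,\quad \tau_k>0,
\end{equation}
with $m=n$. They also show that this persists on an unspecified neighbourhood of each such frequency vector. In their conclusion they raise the case of resonant frequencies, and they ask whether the remaining eigenvalues can be placed in the left half-plane.

Our first result, Theorem~\ref{thm:n}, contains their theorem. We show that $n$ delays suffice as soon as the frequencies satisfy no integer relation with coefficients bounded by $240n^2\rho^3$, where $\rho$ is the ratio of the largest frequency to the smallest. In any compact set of frequency vectors, the exceptions thus lie in finitely many hyperplanes. Exceptions do exist. Theorem~\ref{thm:res} shows that the frequencies $1,3,\ldots,2n-1$ require $2n-1$ delays, and that no frequencies require more.

These statements belong to the realization theory of DDEs. Faria and Magalh\~aes~\cite{FM} characterized the matrices whose spectra can be realized by a linear functional differential equation of given dimension, and Giordano~\cite{Gi} extended the theorem of~\cite{BL} to some classes of systems. Choi and LeBlanc~\cite{CL} realized the radial normal forms of multiple Hopf points, assuming a linear part whose only critical eigenvalues are the prescribed simple ones. For two delays, the stability boundary was studied by B\'elair and Campbell~\cite{BC}. Control of the whole spectrum is the subject of work on partial pole placement, where an assigned multiple real root~\cite{MBN,FMBCN} or a double conjugate pair~\cite{MBNV} is shown to be rightmost. We know of no earlier bound, in terms of $n$, on the number of delays needed to make $n$ prescribed imaginary pairs the rightmost eigenvalues of~\eqref{dde}.

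Our two main results give such bounds. Theorem~\ref{thm:all} places \emph{any} $n$ distinct frequencies on the imaginary axis with $2n$ delays, in such a way that all other eigenvalues have negative real part. In the worst case, stability therefore costs at most one delay. Theorem~\ref{thm:ae} does the same for almost all frequencies with the equation
\begin{equation}\label{dde0}
\dot x(t)=a_0x(t)+\sum_{k=1}^{m}a_kx(t-\tau_k),\qquad a_k\in\R,\quad \tau_k>0,
\end{equation}
and $m=n$. Both answer the stability question of~\cite{BL} with more terms than the $n$ used there. Whether exactly $n$ terms can suffice is not decided here.

The plan of the paper is the following. In Section~\ref{sec:real} we prove Theorems~\ref{thm:n} and~\ref{thm:res}, settle the case of two frequencies, and state the two stability theorems. These are proved in Sections~\ref{sec:all} and~\ref{sec:ae}. We end with some open problems.

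\section{Realization theorems}\label{sec:real}

We first fix the terminology; see~\cite{HL} for the general theory. The eigenvalues of~\eqref{dde0} are the zeros of
\[
\Delta(\lambda)=\lambda-a_0-\sum_{k=1}^m a_ke^{-\lambda\tau_k},
\]
and~\eqref{dde} is the case $a_0=0$. A \emph{frequency vector} is a column vector $\omega\in\R^n$ with distinct positive entries. An equation \emph{realizes} $\omega$ if $\Delta(\pm i\omega_j)=0$ for all $j$. It realizes $\omega$ \emph{stably} if, moreover, these $2n$ zeros are simple and every other zero has negative real part.

Replacing $a_k,\tau_k$ by $sa_k,\tau_k/s$ multiplies the spectrum by $s>0$, so we may rescale $\omega$ at will. One frequency is realized by $\dot x(t)=-\omega_1x(t-\pi/(2\omega_1))$. For several frequencies we have the following result.

\begin{theorem}\label{thm:n}
Let $\omega$ be a frequency vector and $\rho=\max_j\omega_j/\min_j\omega_j$. Suppose that $\nu^T\omega\neq0$ for all $\nu\in\Z^n$ with $0<\max_j|\nu_j|\le 240n^2\rho^3$. Then $\omega$ is realized by an equation~\eqref{dde} with $m=n$.
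\end{theorem}

As in~\cite{BL}, we start from a point at which all phases $\omega_j\tau_k$ equal $\pm\pi/2$. We choose the signs differently, to obtain uniform estimates, and we replace density on the torus by a quantitative form of Kronecker's theorem. Such forms are well known~\cite{GM}; the short proof below follows the method of Bohr and Jessen~\cite{BJ}.

\begin{lemma}\label{lem:kron}
Let $L\geq1$ be an integer, and suppose that $\nu^T\omega\ne0$ for all $\nu\in\Z^n$ with $0<\max_j|\nu_j|\le L$. For every $\varphi\in\R^n$ there are arbitrarily large $t$ such that each $\omega_jt-\varphi_j$ lies within $5\sqrt n/(L+1)$ of $2\pi\Z$.
\end{lemma}

\begin{proof}
Put $\alpha=\pi/(L+1)$, and let $K(\theta)$ be the multiple of $|\sum_{p=1}^L\sin(p\alpha)e^{ip\theta}|^2$ with mean $1$. The identity $\sin(p-1)\alpha+\sin(p+1)\alpha=2\cos\alpha\sin p\alpha$ shows that $K(\theta)\cos\theta$ has mean $\cos\alpha$. The trigonometric polynomial
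\[
F(\theta_1,\ldots,\theta_n)=\Big(\frac{n\alpha^2}{2}-\sum_j(1-\cos\theta_j)\Big)\prod_jK(\theta_j)
\]
has degree at most $L$ in each variable, and its mean is $n(\alpha^2/2-1+\cos\alpha)>0$. By hypothesis, this is also the average of $F(\omega t-\varphi)$ over $t>0$. Hence $F(\omega t-\varphi)>0$ for arbitrarily large $t$. For such $t$, the representative $\theta_j\in[-\pi,\pi]$ of $\omega_jt-\varphi_j$ satisfies $2\theta_j^2/\pi^2\le1-\cos\theta_j<n\alpha^2/2$. The claim follows since $\pi^2/2<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
The case $n=1$ was given above. For $n=2$, the hypothesis implies that $\rho$ is not an integer, and Proposition~\ref{prop:two} below applies. Let $n\ge3$ and $\min_j\omega_j=1$.

Let $S$ be the $n\times n$ matrix with entries $+1$ in the first row and on the diagonal, and $-1$ elsewhere. For $r\in\R^n$,
\[
(S^{-1}r)_1=-\tfrac12\Big((n-3)r_1+\sum_{j\ge2}r_j\Big),\qquad (S^{-1}r)_k=\tfrac12(r_1+r_k)\quad(k\ge2).
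\]
Put $\hat a=S^{-1}\omega$. No row of $S^{-1}$ has entries of both signs, and $1\le\omega_j\le\rho$. Therefore $\hat a_k\ne0$ and
\begin{equation}\label{Sinv}
|(S^{-1}r)_k|\le|\hat a_k|\max_j|r_j|,\qquad \sum_k|\hat a_k|\le2n\rho.
\end{equation}

Set $\Psi=1/(2\rho\sqrt n)$ and $\delta=\Psi/(24n\rho^2)$. Lemma~\ref{lem:kron}, with $L=\lfloor240n^2\rho^3\rfloor$, gives $t_1,\ldots,t_n>1$ such that
\[
\omega_jt_k\equiv-\tfrac\pi2S_{jk}+e_{jk}\pmod{2\pi},\qquad |e_{jk}|\le\delta.
\]
We look for delays $\tau_k=t_k+v_k$. With $\psi_{jk}=e_{jk}+\omega_jv_k$, the equations $\Delta(i\omega_j)=0$ read $\sum_kS_{jk}a_ke^{-i\psi_{jk}}=\omega_j$. Their real and imaginary parts are equivalent to
\begin{equation}\label{fix}
a=\hat a+S^{-1}r,\qquad v_k=(S^{-1}r')_k/a_k,
\end{equation}
provided all $a_k\neq0$, where
\[
r_j=\sum_kS_{jk}a_k(1-\cos\psi_{jk}),\qquad r'_j=\frac1{\omega_j}\sum_kS_{jk}a_k(\omega_jv_k-\sin\psi_{jk}).
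\]
On the box $|a_k-\hat a_k|\le|\hat a_k|/2$, $|v_k|\le\Psi/(2\rho)$, we have $|\psi_{jk}|\le\Psi$ and $\sum_k|a_k|\le3n\rho$. Hence
\[
|r_j|\le\tfrac32n\rho\Psi^2<\tfrac12,\qquad |r'_j|\le3n\rho\big(\delta+\tfrac16\Psi^3\big)=\frac{\Psi}{4\rho}.
\]
By~\eqref{Sinv}, the right-hand sides of~\eqref{fix} map the box continuously into itself. Brouwer's theorem gives a solution, and its delays are positive because $|v_k|<1$.
\end{proof}

The next theorem gives the exact number of delays needed when no nonresonance condition is imposed. Part (b) is a trigonometric form of the classical fact that the binary form $X^{d-1}Y$ is not a combination of fewer than $d$ powers of linear forms; see~\cite{CS}.

\begin{theorem}\label{thm:res}
{\rm(a)} Every frequency vector in $\R^n$ is realized by an equation~\eqref{dde} with $m=2n-1$ and equally spaced delays.

{\rm(b)} No equation~\eqref{dde} or~\eqref{dde0} with $m<2n-1$ realizes $(1,3,\ldots,2n-1)$.
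\end{theorem}

\begin{proof}
(a) Choose $s>0$ with $s\omega_j<\pi$ for all $j$. A nonzero polynomial of degree less than $2n$ cannot vanish at the $2n$ distinct points $e^{\pm i\omega_js}$. So the vectors $(e^{-i\omega_jks})_j$, $1\le k\le2n$, form a real basis of $\C^n$, and for each $T\in\R$ there are unique real $a_k(T)$ with
\[
\sum_{k=1}^{2n}a_k(T)e^{-i\omega_jks}=i\omega_je^{i\omega_jT},\qquad j=1,\ldots,n.
\]
The function $a_{2n}$ is a real linear combination of the $\cos\omega_jT$ and $\sin\omega_jT$, so it is bounded and has mean zero. If it had no positive zero, it would have constant sign on $(0,\infty)$. Its square would then have mean zero, forcing $a_{2n}\equiv0$, a contradiction. At a positive zero $T$, the coefficients $a_k(T)$ and delays $T+ks$, $1\le k\le 2n-1$, realize $\omega$.

(b) Suppose that there is such an equation. Let $J=\{k:\sin\tau_k\ne0\}$, so that $|J|\le2n-2$, and put
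\[
f(t)=\sin t\,(\cos t)^{2n-2-|J|}\prod_{k\in J}\sin(t+\tau_k).
\]
This is a product of $2n-1$ linear combinations of $e^{it}$ and $e^{-it}$. It involves only odd frequencies up to $2n-1$, so it solves the equation for all $t$. But $f(0)=0$ and $f(-\tau_k)=0$ for every $k$, while $f'(0)\neq0$. The equation thus fails at $t=0$.
\end{proof}

\subsection{Example: two frequencies}

For $n=2$ the exceptional frequencies can be listed. The list shows that the bound in Theorem~\ref{thm:n} cannot be made independent of $\rho$ in this case.

\begin{proposition}\label{prop:two}
Let $\rho>1$. The vector $(1,\rho)$ is realized by an equation~\eqref{dde} with $m=2$ if and only if $\rho$ is not an odd integer.
\end{proposition}

\begin{proof}
Irrational $\rho$ is covered by the theorem of~\cite{BL} quoted in the introduction.

Let $\rho$ be rational but not an integer. The function $\sin h-\rho^{-1}\sin\rho h$ changes sign on $[\pi/2,3\pi/2]$ and is nonzero at $\pi$, so it has a zero $h$ there with $\sin h\ne0$. If $T>h$ is a common period of $e^{it}$ and $e^{i\rho t}$, then $2\sin h\;\dot x(t)=x(t-T+h)-x(t-T-h)$ realizes $(1,\rho)$.

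Let $\rho$ be an even integer. On the rectangle $|u|\le U$, $|v|\le\pi/(\rho+1)$, put
\[
Z_1=1-e^{u+iv},\qquad Z_2=1+e^{u+i\rho v},\qquad F=\rho\,Z_1^{\rho}\,|Z_1|^{1-\rho}/Z_2 .
\]
Here $Z_2$ has no zero, and $Z_1$ has one simple zero, at which $F$ extends continuously by $0$. On the horizontal sides $|Z_1|=|Z_2|$, and on the vertical sides $|Z_1/Z_2|\to1$ as $U\to\infty$. So for large $U$ we have $|F|>1$ on the boundary, where $F$ has winding number $\rho\neq0$. Hence $F=i^{\rho-1}$ at some point $(u,v)$. Choose $a,\tau>0$ with $ae^{-i\tau}Z_1=i$. Then $ae^{-i\rho\tau}Z_2=i^\rho\rho/F=i\rho$. The coefficients $a,\,ae^u$ and delays $\tau,\,\tau+\pi-v$ therefore realize $(1,\rho)$.

Finally, let $\rho$ be odd and suppose that $(1,\rho)$ is realized. Replacing $(a_2,\tau_2)$ by $(-a_2,\tau_2+\pi)$ if necessary, we may assume $a_1a_2\le0$. Taking moduli in $\Delta(i)=\Delta(i\rho)=0$ gives, with $d=(\tau_2-\tau_1)/2$,
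\[
1=(a_1+a_2)^2+4|a_1a_2|\sin^2d,\qquad \rho^2=(a_1+a_2)^2+4|a_1a_2|\sin^2\rho d.
\]
These are incompatible, because $|\sin\rho d|\le\rho|\sin d|$, with strict inequality when $\sin d\ne0$.
\end{proof}

None of the constructions so far says anything about the other eigenvalues. The next two theorems control the entire spectrum. Their proofs are given in the following sections.

\begin{theorem}\label{thm:all}
Every frequency vector in $\R^n$ is realized stably by an equation~\eqref{dde} with $m=2n$.
\end{theorem}

By Theorem~\ref{thm:res}(b), the number $2n$ cannot be replaced by $2n-2$. For typical frequencies, about half as many delays are enough.

\begin{theorem}\label{thm:ae}
Let $n\ge2$. There is an open set of frequency vectors, whose complement in $(0,\infty)^n$ has Lebesgue measure zero, such that each of its elements is realized stably by an equation~\eqref{dde0} with $m=n$, and also by an equation~\eqref{dde} with $m=n+1$.
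\end{theorem}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We look for a characteristic function $P(\lambda)-e^{-\lambda T}Q(\lambda)$ with $|Q|\le|P|$ on the imaginary axis and equality exactly at the points $\pm i\omega_j$. Comparing $|Q|$ with $|P|$ is the usual test for delay-independent stability~\cite{CvdD,YWPT}. We allow $Q$ to contain advances, which the long delay $T$ absorbs; this device is familiar from repetitive control~\cite{TTC}. The difficulty is to meet $3n$ equations and one inequality with only $2n$ terms.

We begin with the linear problem that governs the construction. For $p=(\mu,b_1,\ldots,b_{n-1},\gamma,c_0,\ldots,c_{n-1},d_1,\ldots,d_{n-1})\in\R^{3n}$, put
\[
u(y)=y^3+\mu y+\sum_{l=1}^{n-1}b_l\sin ly,\qquad
v(y)=y^4+\gamma y^2+c_0+\sum_{l=1}^{n-1}(c_l\cos ly+d_l\,y\sin ly).
\]

\begin{lemma}\label{lem:interp}
If the frequency vector $\omega$ is sufficiently close to $0$, then the linear system
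\begin{equation}\label{interp}
u(\omega_j)=v(\omega_j)=v'(\omega_j)=0,\qquad j=1,\ldots,n,
\end{equation}
has a unique solution $\hat p$. For this solution, all $b_l\ne0$, all $v''(\omega_j)>0$, and $v(y)>0$ for real $y\notin\{\pm\omega_1,\ldots,\pm\omega_n\}$.
\end{lemma}

\begin{proof}
Write $u(y)=y\,\tilde u(y^2)$ and $v(y)=\tilde v(y^2)$ with $\tilde u,\tilde v$ entire, and let $(\zeta_1,\ldots,\zeta_{2n})=(\omega_1^2,\omega_1^2,\ldots,\omega_n^2,\omega_n^2)$. In terms of divided differences,~\eqref{interp} is equivalent to
\[
\tilde u[\omega_1^2,\ldots,\omega_k^2]=0\quad(1\le k\le n),\qquad
\tilde v[\zeta_1,\ldots,\zeta_k]=0\quad(1\le k\le2n).
\]
This square system is defined and continuous for all $\omega\in\R^n$. At $\omega=0$ it says that $u=O(y^{2n+1})$ and $v=O(y^{4n})$ as $y\to0$.

Let $\chi(s)=s\prod_{l=1}^{n-1}(s^2+l^2)$ and $D=d/dy$. The functions $u-y^3$ and $v-y^4$ are annihilated by $D\chi(D)$ and $D\chi(D)^2$ respectively. These operators have orders $2n$ and $4n-1$. A solution of the homogeneous system at $\omega=0$ gives solutions of these differential equations with zero initial data, so it is trivial. The system therefore has a unique solution for $\omega$ near $0$, and this solution is continuous in $\omega$.

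Consider the solution at $\omega=0$. The function $u\not\equiv0$ is annihilated by $D^3\chi(D)$, of order $2n+2$, and is $O(y^{2n+1})$. Its Laplace transform is thus a nonzero multiple of $1/(s^3\chi(s))$. This has poles at $\pm il$, so $b_l\ne0$. Likewise $v$ is annihilated by $D^3\chi(D)^2$, of order $4n+1$, and is $O(y^{4n})$, so its transform is
\[
\frac{v^{(4n)}(0)}{s^3\chi(s)^2}.
\]
Since $y^4$ has coefficient $1$ in $v$, the pole at $0$ shows that $v^{(4n)}(0)>0$. By the same reasoning, the transform of the nonnegative function $w(y)=(1-\cos y)^{n-1}$ is a positive multiple of $1/\chi(s)$. On $(0,\infty)$, the function $v$ is therefore a positive multiple of the convolution $y^2*w*w$, and so it is positive.

For $\omega$ near $0$, Newton's interpolation formula gives
\[
v(y)=h(\omega,y)\prod_j(y^2-\omega_j^2)^2,\qquad h(\omega,y)=\tilde v[\zeta_1,\ldots,\zeta_{2n},y^2].
\]
The function $h$ is continuous, and we have just shown that $h(0,y)>0$ for all real $y$. Because the term $y^4$ dominates, there is $Y$ such that $v(y)>0$ for $|y|\ge Y$ and all small $\omega$. By compactness, $h(\omega,\cdot)>0$ on $[-Y,Y]$ for small $\omega$. The inequalities $b_l\neq0$ also persist, and the lemma follows.
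\end{proof}

After rescaling, we may assume that Lemma~\ref{lem:interp} applies to $\omega$, which is fixed from now on. For $p$ near $\hat p$ and small $\eps>0$, define
\[
\alpha=\frac12-\frac{\eps^2\gamma}{48},\qquad \beta=1-\alpha-\frac{\eps^2\mu}{24},\qquad h_l=\frac{d_l}{2b_l},
\]
\[
R(\lambda)=\frac{\eps c_0}2+\sum_{l=1}^{n-1}e^{-\eps h_l\lambda}\Big(b_l\sinh l\lambda+\frac{\eps c_l}2\cosh l\lambda\Big),
\]
\[
P(\lambda)=\lambda+\frac1\eps e^{-\alpha\eps\lambda},\qquad
Q(\lambda)=\frac1\eps e^{\beta\eps\lambda}\Big(1-\frac{\eps^3}{24}R(\lambda)\Big).
\]
Note that $Q$ is a real linear combination of $2n-1$ exponentials.

\begin{lemma}\label{lem:PQ}
There are $\eps>0$ and a continuous map $\theta\mapsto p(\theta)$, defined near $0\in\R^n$, for which $0<\alpha<1$,
\[
P(i\omega_j)=e^{i\theta_j}Q(i\omega_j)\quad(1\le j\le n),
\]
and $|Q(iy)|<|P(iy)|$ for all real $y\notin\{\pm\omega_1,\ldots,\pm\omega_n\}$.
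\end{lemma}

\begin{proof}
The functions $\eps P(iy)$ and $\eps Q(iy)$ are real-analytic in $(\eps,p,y)$ and equal $1$ at $\eps=0$. With $\xi=\eps y$, Taylor expansion gives, locally uniformly in $(p,y)$,
\begin{align*}
|\eps P(iy)|^2&=1+\xi^2-2\xi\sin\alpha\xi=1+\frac{\eps^4}{24}(y^4+\gamma y^2)+O(\eps^5),\\
\arg\eps P(iy)&=\arctan\frac{\xi-\sin\alpha\xi}{\cos\alpha\xi}=(1-\alpha)\eps y+\frac{\eps^3}{24}y^3+O(\eps^4),\\
R(iy)&=i\big(u(y)-y^3-\mu y\big)+\frac\eps2\big(v(y)-y^4-\gamma y^2\big)+O(\eps^2),\\
|\eps Q(iy)|^2&=1-\frac{\eps^3}{12}\re R(iy)+\frac{\eps^6}{576}|R(iy)|^2,\\
\arg\eps Q(iy)&=\beta\eps y-\frac{\eps^3}{24}\im R(iy)+O(\eps^6).
\end{align*}
It follows that
\[
U(y)=\frac{24}{\eps^3}\arg\frac{P(iy)}{Q(iy)},\qquad V(y)=\frac{24}{\eps^2}\big(|P(iy)|^2-|Q(iy)|^2\big)
\]
extend analytically to $\eps=0$, where they equal $u$ and $v$. By Lemma~\ref{lem:interp} and the implicit function theorem, the system
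\[
U(\omega_j)=\vartheta_j,\qquad V(\omega_j)=V'(\omega_j)=0,\qquad j=1,\ldots,n,
\]
has a continuous solution $p(\eps,\vartheta)$ near $(\eps,\vartheta)=(0,0)$, with $p(0,0)=\hat p$.

We show that $V>0$ away from the points $\pm\omega_j$. The function $\xi^2-2\xi\sin(\xi/2)$ is positive for $\xi\ne0$, and behaves like $\xi^4/24$ at zero and like $\xi^2$ at infinity. So it is at least $\kappa\min(\xi^4,\xi^2)$ for some $\kappa>0$. For all real $y$ we also have
\[
|2\xi\sin\alpha\xi-2\xi\sin(\xi/2)|\le C\eps^4y^2,\qquad |R(iy)|\le C,\qquad|\re R(iy)|\le C\eps(1+|y|).
\]
Here and below, constants are independent of $y$, of small $\eps$, and of $p$ near $\hat p$. The exact formulas for $|\eps P|^2$ and $|\eps Q|^2$ now give
\[
V(y)\ge24\kappa\,y^2\min(y^2,\eps^{-2})-C'(1+y^2).
\]
Hence there is $Y>\max_j\omega_j$ such that $V(y)>0$ whenever $|y|\ge Y$ and $\eps$ is small.

On $[-Y,Y]$, as $(\eps,\vartheta)\to(0,0)$, the even function $V$ converges in $C^2$ to the function $v$ of Lemma~\ref{lem:interp}. It is then strictly convex on a fixed neighbourhood of each $\pm\omega_j$, where it has a double zero, and it is positive on the rest of the interval. Fix a small $\eps>0$ and put $\theta=\eps^3\vartheta/24$.
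\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Dirichlet's theorem on simultaneous approximation, there is a sequence $T\to\infty$ along which $e^{-i\omega_jT}\to1$ for all $j$. No independence of the frequencies is needed for this. Write $e^{-i\omega_jT}=e^{i\theta_j}$ with $\theta\to0$, take $p=p(\theta)$ from Lemma~\ref{lem:PQ}, and set
\[
\Delta(\lambda)=P(\lambda)-e^{-\lambda T}Q(\lambda).
\]
For large $T$, this is the characteristic function of an equation~\eqref{dde} with the $2n$ positive delays
\[
\alpha\eps,\qquad T-\beta\eps,\qquad T-\beta\eps+\eps h_l\pm l\quad(1\le l\le n-1).
\]
By construction, $\Delta(\pm i\omega_j)=0$.

The function $P$ has no zero with $\re\lambda\ge0$. Indeed, such a zero would satisfy $|\lambda|\le1/\eps$, so that $|\alpha\eps\im\lambda|<1$, and then $\re P(\lambda)>0$. Thus $W=e^{-\lambda T}Q/P$ is holomorphic on the closed right half-plane. It tends to $0$ at infinity there, since its numerator is bounded. On the imaginary axis, $|W|\le1$, with equality only at the points $\pm i\omega_j$. By the maximum principle, $|W|<1$ in the open half-plane. So $\Delta=P(1-W)$ has no other zero with $\re\lambda\geq0$.

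Finally,
\[
\Delta'(i\omega_j)=T\,P(i\omega_j)+P'(i\omega_j)-e^{-i\omega_jT}Q'(i\omega_j).
\]
As $T\to\infty$, the last two terms are bounded and $P(i\omega_j)$ has a nonzero limit. The zeros $\pm i\omega_j$ are therefore simple for large $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ae}}\label{sec:ae}

We now use strong instantaneous damping, almost exactly balanced by $n$ long delays. Eigenvalues in the closed right half-plane will correspond to short vectors of a lattice. We choose the delays so that the only short vectors are those belonging to $\pm i\omega_1,\ldots,\pm i\omega_n$.

Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, let $\one=e_1+\cdots+e_n$, and let $|\cdot|$ be the Euclidean norm. Let $M_0$ be the matrix with rows $e_1^T$ and $(e_1+2e_j)^T$, $2\le j\le n$, so that $\det M_0=2^{n-1}$. Call $M$ \emph{admissible} if $M=M_0U$ with $U\in SL_n(\Z)$. In that case, put $s=U^Te_1\notin2\Z^n$. Then every row of $M$ is congruent to $s^T$ modulo $2$, and $M^T\Z^n=\Z s+2\Z^n$. In particular,
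\begin{equation}\label{parity}
s+2\Z^n\subset\{M^T\nu:\ \nu\in\Z^n,\ \nu\ne0\}.
\end{equation}

The next lemma obtains Diophantine approximations from a flow on the space of lattices, a method due to Dani~\cite{Dani}. We use Moore's theorem~\cite{Moore}: every closed noncompact subgroup of $SL_n(\R)$ acts ergodically on $SL_n(\R)/SL_n(\Z)$ with respect to the invariant probability measure.

\begin{lemma}\label{lem:dio}
For almost every unit vector $\omega\in\R^n$ there is a matrix $\Theta$ with
\[
\Theta\Theta^T=nI,\qquad\Theta\one=n\omega,\qquad\omega^T\Theta=\one^T,
\]
and there are sequences of numbers $\eta\to0^+$ and $T\to\infty$, vectors $\tau^0\in\R^n$ and admissible matrices $M$, such that
\[
\tau^0/T\to\one,\qquad\Theta_\eta:=\eta^{-1}\big(\pi M-\omega(\tau^0)^T\big)\to\Theta.
\]
\end{lemma}

\begin{proof}
Let $g_r=\mathrm{diag}(r,\ldots,r,r^{1-n})$. By Moore's theorem and the ergodic theorem, the $g_r$-orbit of almost every point of $SL_n(\R)/SL_n(\Z)$ enters each nonempty open set for arbitrarily large $r$. Apply this to the coset of $2^{(1-n)/n}hM_0$, where $h\in SL_n(\R)$. For almost every $h$, every real matrix of determinant $2^{n-1}$ is then a limit of matrices $h^{-1}g_rhM$, with $r\to\infty$ and $M$ admissible.

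The map $h\mapsto h^{-1}e_n/|h^{-1}e_n|$ is a submersion onto the unit sphere. By Fubini's theorem, almost every unit vector $\omega$ is the image of such an $h$. We then have
\[
h^{-1}g_rh=rE+r^{1-n}\omega\ell^T,\qquad E=I-\omega\ell^T,
\]
for a vector $\ell$ with $\ell^T\omega=1$. Note that $E^2=E$, $E\omega=0$ and $\ell^TE=0$.

Choose $O\in SO(n)$ with $O\one=\sqrt n\,\omega$. The matrix $\Theta=\sqrt n\,O$ satisfies the three identities in the statement. Also,
\[
B=E\Theta+\kappa\,\omega\one^T=(E+\kappa\,\omega\omega^T)\Theta
\]
has determinant $\kappa n^{n/2}$, which equals $\pi^n2^{n-1}$ for some $\kappa>0$. So there are sequences $r\to\infty$ and $M$ with $\pi(rE+r^{1-n}\omega\ell^T)M\to B$. Multiplying on the left by $E$ and by $\ell^T$, we get
\[
\pi rEM\to E\Theta,\qquad\pi r^{1-n}\ell^TM\to\kappa\one^T.
\]
Take $\eta=1/r$, $T=\kappa r^{n-1}$ and $(\tau^0)^T=\ell^T(\pi M-\eta\Theta)$. Then $\tau^0/T\to\one$ and $\Theta_\eta=\pi rEM+\omega\ell^T\Theta\to\Theta$.
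\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Let $\omega$ be a unit frequency vector to which Lemma~\ref{lem:dio} applies. All limits below are taken along the sequences of that lemma. Put $\sigma_k=(-1)^{s_k}$, and consider the equation
\begin{equation}\label{sing}
\eta\,\dot x(t)=-x(t)+\sum_{k=1}^nc_k\sigma_kx(t-\tau_k),\qquad c=(1+\eta^2\delta)w,\quad\tau=\tau^0-\eta v.
\end{equation}
The unknowns are $\delta\in\R$ and $v,w\in\R^n$ with $\one^Tw=1$, so there are $2n$ of them. The eigenvalues are the zeros of
\[
\Delta_\eta(\lambda)=1+\eta\lambda-\sum_kc_k\sigma_ke^{-\lambda\tau_k}.
\]
With $\Xi=\Theta_\eta+\omega v^T$, we have
\begin{equation}\label{Xi}
\pi M-\omega\tau^T=\eta\,\Xi,\qquad\text{and so}\qquad\sigma_ke^{-i\omega_j\tau_k}=e^{i\eta\Xi_{jk}}.
\end{equation}

\medskip\noindent\emph{Step 1: placing the eigenvalues.} By~\eqref{Xi}, the conditions $\Delta_\eta(i\omega_j)=0$ are
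\begin{equation}\label{place}
\sum_kc_k\frac{\sin\eta\Xi_{jk}}\eta=\omega_j,\qquad\sum_kc_k\frac{1-\cos\eta\Xi_{jk}}{\eta^2}=\delta,\qquad j=1,\ldots,n.
\end{equation}
Regard $\eta$ and $\Theta_\eta$ as independent parameters. The system is analytic at $(\eta,\Theta_\eta)=(0,\Theta)$, where it becomes $\Xi w=\omega$ and $\frac12\sum_kw_k\Xi_{jk}^2=\delta$. It has the solution $w=\one/n$, $v=0$, $\delta=1/2$.

Let $(\dot w,\dot v,\dot\delta)$, with $\one^T\dot w=0$, lie in the kernel of the linearization at this solution. The first $n$ equations give
\[
\Theta\dot w+\tfrac1n(\one^T\dot v)\,\omega=0.
\]
Multiplying by $\omega^T$ gives $\one^T\dot v=0$, and hence $\dot w=0$. The other $n$ equations then give $\omega_j(\Theta\dot v)_j=n\dot\delta$. Summing over $j$ gives $n^2\dot\delta=\one^T\dot v=0$, and hence $\dot v=0$, since all $\omega_j\neq0$.

By the implicit function theorem,~\eqref{place} has a nondegenerate solution for small $\eta$, with
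\[
w\to\one/n,\qquad\delta\to1/2,\qquad\Xi\to\Theta,\qquad\tau/T\to\one.
\]
In particular the delays are positive. The first part of~\eqref{place} also gives $\Xi w=\omega+O(\eta^2)$.

\medskip\noindent\emph{Step 2: excluding other eigenvalues.} Let $\lambda=\xi+iy$, $\xi\ge0$, be a zero of $\Delta_\eta$. The estimates which follow are uniform over all such zeros. Choose $q\in s+2\Z^n$ so that $\phi=\pi q-y\tau$ lies in $[-\pi,\pi]^n$. Then
\begin{equation}\label{root}
1+\eta\lambda=\sum_kc_ke^{-\xi\tau_k}e^{i\phi_k}.
\end{equation}
Since $\sum_kc_k=1+\eta^2\delta$, the real part of~\eqref{root} is
\[
\eta\xi+\sum_kc_k\big(1-e^{-\xi\tau_k}\cos\phi_k\big)=\eta^2\delta.
\]
Every term on the left is nonnegative, and $c_k\to1/n$. It follows that $\cos\phi_k>0$, $\xi\tau_k=O(\eta^2)$ and $\sum_kc_k(1-\cos\phi_k)\le\eta^2\delta$. Therefore
\begin{equation}\label{short}
|\phi|\le(\sqrt n+o(1))\,\eta.
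\end{equation}
The imaginary part of~\eqref{root} now gives $\eta y=w^T\phi+O(\eta^3)$.

By~\eqref{parity}, $q=M^T\nu$ for some nonzero $\nu\in\Z^n$. Put $z=y-\omega^T\nu$. By~\eqref{Xi},
\[
\phi=\eta\,\Xi^T\nu-z\tau.
\]
Multiply by $w^T$, and use the estimates for $w^T\phi$ and $\Xi w$. We obtain $z(\eta+w^T\tau)=O(\eta^3|\nu|)$, so that $zT=O(\eta^3|\nu|)$. Since $\Xi\to\Theta$ and $\Theta\Theta^T=nI$, it follows that
\[
|\phi|=(\sqrt n+o(1))\,\eta\,|\nu|.
\]
Comparison with~\eqref{short} forces $|\nu|=1$ for small $\eta$. Thus $\nu=\pm e_j$ for some $j$, and $|\lambda\mp i\omega_j|=O(\eta^2/T)$.

On the disc $|\lambda\mp i\omega_j|\le\eta/T$, we have $\sigma_ke^{-\lambda\tau_k}\to1$ uniformly by~\eqref{Xi}, and so $\Delta_\eta'/T\to1$ uniformly. Hence $\re\Delta_\eta'>0$ on this convex set, and $\Delta_\eta$ is injective there. We conclude that $\lambda=\pm i\omega_j$ and that these zeros are simple. So~\eqref{sing} realizes $\omega$ stably for small $\eta$.

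\medskip\noindent\emph{Step 3: openness.} Fix one such equation, write it in the form~\eqref{dde0}, and replace $a_0x(t)$ by $a_0x(t-\tau_0)$. By the nondegeneracy in Step 1, the Jacobian of $(\Delta(i\omega_j))_j$ with respect to $(a_1,\ldots,a_n,\tau_1,\ldots,\tau_n)$ is invertible at $\tau_0=0$. So for every $\omega'$ near $\omega$ and every small $\tau_0\ge0$, a nearby equation realizes $\omega'$.

Its eigenvalues with $\re\lambda\ge0$ satisfy $|\lambda|\le\sum_{k=0}^n|a_k|$, so they stay in a fixed compact set. By Hurwitz's theorem, they are simple and are exactly the $\pm i\omega'_j$. The choice $\tau_0=0$ gives~\eqref{dde0} with $m=n$, and $\tau_0>0$ gives~\eqref{dde} with $m=n+1$. The union of these neighbourhoods and their positive multiples is an open set of full measure in $(0,\infty)^n$.
\end{proof}

\section{Conclusion}

The realization theorem of Buono and LeBlanc holds under finitely many explicit nonresonance conditions, and without any such condition the worst case requires exactly $2n-1$ delays. Every set of $n$ distinct frequencies can also be realized with the rest of the spectrum stable. This takes at most $2n$ delays, and for almost all frequencies at most $n$ delays and an undelayed term.

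Several questions remain. The least number of delays that gives stable realization of every frequency vector is $2n-1$ or $2n$, and for $n\geq2$ we do not know which.

Theorem~\ref{thm:ae} relies on a dense orbit in the space of lattices, which rational independence does not guarantee. We do not know whether its conclusion holds for every rationally independent vector, or whether the undelayed term can be dropped. Nor have we shown that almost every vector needs $n$ delays, although a count of parameters suggests it.

One would also like an analogue of Proposition~\ref{prop:two} for $n\ge3$. Finally,~\cite{BL} treats symmetric systems, in which the critical eigenvalues are shared among several scalar factors of the characteristic function. A stable realization in that setting would have to control all the factors at once.

\end{document}
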